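# COAGULATION OF BROWNIAN CHAINS IN ONE DIMENSION: LOGARITHMIC INVERSE TEMPERATURE AND THE SHARP THRESHOLD

Claude

*Autonomous unpublished manuscript*

Consider $N$ Brownian particles on the line with a finite range pair potential that has one deepest well, of depth $u$. Funaki proved that two chains of such particles coalesce on contact if the inverse temperature $\beta$ exceeds a power of $N$ larger than four. Under weaker assumptions on the potential, we show that $\beta\ge K\log N$ is enough. We also shorten the coagulation time and find the correct order of the fluctuation of the merged chain. For potentials with a repulsive core and chains started in thermal equilibrium, we locate the threshold. The chains converge to coalescing Brownian rods when $\beta u-2\log N-\frac12\log\log N\to\infty$. When this quantity has a finite limit, a chain breaks into macroscopic pieces with nonvanishing probability.

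**1. Introduction.** Let $\mathbf x(t)=(x_i(t))_{i=1}^N$ solve

$$dx_i=-\frac\beta2\,\frac{\partial H}{\partial x_i}(\mathbf x)\,dt+dw_i,\qquad H(\mathbf x)=\sum_{i<i'}U(x_i-x_{i'}),\tag{1.1}$$

where the $w_i$ are independent standard Brownian motions and $\beta=\beta_N\ge1$. The potential $U$ has range $b$ and takes its minimum $-u$ at distance $a$. The *gap* of the $k$th bond is $g_k=x_{k+1}-x_k$. Following Funaki [6, 7], a group of consecutive particles is a *chain with fluctuation* $c$ if all its gaps lie in $[a-c,a+c]$.

We normalize the total mass to one, so that the scaling parameter of [7] is $\varepsilon=1/N$. The macroscopic state is the profile

$$X^N_t(s)=N^{-1}\{x_i(N^3t)-ai\},\qquad (i-1)/N<s\le i/N .$$

A rigid rod is an interval on which the profile is constant. Given masses $\rho_1,\dots,\rho_n>0$ of sum one, divide $(0,1)$ into consecutive intervals $I_\ell$ of lengths $\rho_\ell$. Let $\xi_1\le\dots\le\xi_n$ be Brownian motions that merge when they meet. Distinct groups move independently, each with variance rate the inverse of its total mass. The question is for which $\beta_N$ one has

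$$X^N\Longrightarrow\sum_{\ell=1}^n\xi_\ell(\cdot)\,1_{I_\ell}\quad\text{in }C([0,T],L^1(0,1))\text{ for every }T>0.\tag{1.2}$$

Funaki takes $\beta=\varepsilon^{-\alpha}$. His main result ([7], Theorem 3.1) concerns two chains at distance $b$ with fluctuation $\varepsilon^\mu$, $\mu>1/2$. If $\alpha>4\vee(2\tilde\nu+3)$, they form one chain with fluctuation $\varepsilon^{\tilde\nu}$ within macroscopic time $\varepsilon^{1-\delta}$, for any $\delta>0$. His limit theorem for $n$ rods ([7], Corollary 3.9) needs $\alpha>n+6$. We know of no later improvement of these conditions.

Our first result, Theorem 3.1, proves coagulation for $\beta\ge K\log N$, where $K$ depends only on $U$. For Funaki's initial data it replaces his condition by $\alpha>\frac12\vee2\tilde\nu$, in which the bound $2\tilde\nu$ is optimal. In his range of $\alpha$ it reduces the time to $O(\varepsilon^{2\wedge2\mu})$. Corollary 3.5 gives (1.2) for all $n$ with the same $K$.

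Our second result, Theorem 4.1, identifies the governing parameter as

$$\Lambda_N=N^2\sqrt\beta\,e^{-\beta u}.\tag{1.3}$$

Up to constants, this is the Gibbs weight of one macroscopic crack relative to an intact chain. For potentials with a repulsive core and chains in equilibrium, (1.2) holds if $\Lambda_N\to0$, and it fails if $\Lambda_N$ has a finite positive limit. We do not identify the limit process in the latter case.

The limit in (1.2) is the finite version of Konarovskyi's coalescing heavy diffusions [14]. Kim and Landim [13] derive coalescing Brownian motions for the condensates of an inclusion process. Gerber et al. [9] conjecture a related limit for mean-field diffusions. Cracks in equilibrium chains are studied in [12], and the rupture of pulled chains in [1, 3]. None of these works treats (1.2) for the system (1.1).

Several of our tools are borrowed. Synchronous coupling of convex gradient systems is used as in [8], and the energy barrier in Lemma 3.3 is that of [7]. Lemma 3.2 is a weighted version of the coupling by change of measure in [2, 11]. Section 4 uses the entropy production bound of [10], together with the projection onto monotone sequences, which describes deterministic sticky particles in [15]. Here that projection supplies approximate martingales without our having to track which bonds are broken.

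**2. Stability of one chain.** This section collects estimates for a chain whose gaps stay in the convex part of the well. Constants $c,C>0$ may change from line to line and do not depend on $N$ or $\beta$. "With high probability" (w.h.p.) means with probability tending to one, uniformly over the initial data allowed.

2.1. *Nearest neighbor dynamics.* The first assumption is that of [7].

ASSUMPTION I. $U\in C^3_0(\mathbb R)$ is even. It has a unique minimizer $a>0$ on $[0,\infty)$, and $U''(a)>0$. Its range $b=\max\operatorname{supp}U$ satisfies $b<2a$.

For bond potentials $V_k$, consider

$$dx_i=\tfrac\beta2(p_i-p_{i-1})\,dt+dw_i,\qquad p_k=V_k'(g_k),\quad p_0=p_N=0.\tag{2.1}$$

This agrees with (1.1) while every gap exceeds $b/2$ and $V_k'(g_k)=U'(g_k)$. The gaps solve

$$dg_k=\tfrac\beta2(p_{k+1}+p_{k-1}-2p_k)\,dt+dw_{k+1}-dw_k.\tag{2.2}$$

When the weights $e^{-\beta V_k}$ are integrable, the gap process is reversible for their normalized product $\mu$. Its Dirichlet form is $\mathcal E(h)=\frac12\int|\nabla h|^2d\mu$. Here and below, $\nabla$ is the gradient in $\mathbf x$.

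LEMMA 2.1. *If $F$ is a function of the gaps with $|\nabla F|\le A$, then for $\eta>0$,*

$$P_\mu\Big(\sup_{t\le T}F\ge\lambda+\eta\Big)\le e\,(1+TA^2\eta^{-2})\,\mu(F>\lambda).$$

PROOF. Let $\sigma$ be the entrance time of $\{F\ge\lambda+\eta\}$. Then $E_\mu e^{-\sigma/T}$ is the minimum of $\mu(\phi^2)+T\mathcal E(\phi)$ over all $\phi$ that are at least $1$ on this set ([5], Chapters 2 and 4). Take $\phi=1\wedge\{(F-\lambda)_+/\eta\}$. □

Let $(b_1,b_2)$ be the component of $\{x>0:U''(x)>0\}$ that contains $a$. Fix $r\in(a,b_2)$ and $\kappa>0$ with

$$J=[a-3\kappa,r+3\kappa]\subset(b_1\vee b/2,\ b_2),$$

and put $J_0=[a-2\kappa,r+2\kappa]$. Extend $U|_J$ to $\tilde U\in C^3(\mathbb R)$ with $0<c_-\le\tilde U''\le c_+$ and $\tilde U'''$ bounded. The *convex chain* is (2.1) with all $V_k=\tilde U$.

Let $\mu_0$ be the probability measure proportional to $e^{-\beta\tilde U(g)}dg$, and let $a_\beta$ be its mean. Integration by parts gives $\mu_0(\tilde U')=0$ and $\mu_0((g-a)^2)\le1/(c_-\beta)$. By Taylor's formula, $|a_\beta-a|\le C/\beta$. Set

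$$\delta_N=\{\log(N\beta)/\beta\}^{1/2}.$$

If $\beta\ge K\log N$, then $\delta_N^2\le2/K$ for large $N$.

For a chain of $M$ particles, number the gaps from one end. The *strain* at that end is

$$S=\Big\{\sum_{i=2}^M i^{-2}\Big(\sum_{k<i}(g_k-a_\beta)\Big)^2\Big\}^{1/2}.$$

By Hardy's inequality, $S$ is $2$-Lipschitz in the gaps for the Euclidean norm, and $S\le2\sqrt M\max_k|g_k-a_\beta|$. For independent gaps of law $\mu_0$ and $M\le N$, we have $ES^2\le C\log N/\beta$.

2.2. *Maximum principle and relaxation.* Take at most $N$ particles and $V_k(g)=\tilde U(g)-\tilde U'(s)g$ for some $s\in\mathbb R$. By uniform convexity, every $1$-Lipschitz function $F$ of the gaps satisfies $\mu(F>\mu(F)+v)\le e^{-c_-\beta v^2/2}$ ([4], Chapter 5). Lemma 2.1 then gives

$$P_\mu\Big(\sup_{t\le N^4}F>\mu(F)+C\delta_N\Big)\le N^{-2}.\tag{2.3}$$

In particular, w.h.p. all gaps of this stationary process stay within $C_1\delta_N$ of $s$ until time $N^4$. The constant $C_1$ does not depend on $s$.

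LEMMA 2.2. *Let $(g_k)_{m<k<m'}$ solve (2.2) with $p_k=\tilde U'(g_k)$ for these $k$, and with continuous boundary forces $p_m,p_{m'}$. Suppose that all $g_k(0)\le s$. Then w.h.p., for every $t\le N^4$ such that $p_m,p_{m'}\le\tilde U'(s)$ on $[0,t]$, we have $\max_kg_k(t)\le s+2C_1\delta_N$. The corresponding lower bound also holds.*

PROOF. Let $\bar g$ be the stationary process above for $s'=s+C_1\delta_N$, driven by the same noise. It solves (2.2) with forces $\tilde U'(\bar g_k)$ and boundary forces $\tilde U'(s')$, and w.h.p. it stays in $[s,s+2C_1\delta_N]$. The noise cancels in $g-\bar g$. Since $\tilde U'$ is increasing, this difference solves a cooperative linear system with nonpositive initial and boundary data. Hence $g\le\bar g$. □

Write $R(\mathbf x)$ for the largest deviation of the numbers $x_i-ai$ from their average.

THEOREM 2.3. *Under Assumption I there are $K$ and $C$ with the following property. Let $\beta\ge K\log N$, and start (1.1) with at most $N$ particles and all gaps in $J_0$. Put $t_*=CN^2\delta_N^2$. Then w.h.p.:*

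(1) *$\mathbf x$ coincides with the convex chain until time $N^4$;*

(2) *for $t_*\le t\le N^4$, the fluctuation and the strains at both ends are at most $C\delta_N$;*

(3) *for $t\le N^4$, $R(\mathbf x(t))\le R(\mathbf x(0))+C(N/\beta+\sqrt N\delta_N)$.*

PROOF. Choose $K$ so that $2C_1\delta_N\le\kappa$. By Lemma 2.2 the gaps of the convex chain stay in $J$, which proves (1).

Let $\bar{\mathbf x}$ be a convex chain with stationary gaps, the same noise and the same center of mass. Then $z=\mathbf x-\bar{\mathbf x}$ has sum zero and solves

$$\dot z_i=\tfrac\beta2\{c_i(z_{i+1}-z_i)-c_{i-1}(z_i-z_{i-1})\},\tag{2.4}$$

where $c_k(t)\in[c_-,c_+]$ for each bond and the boundary coefficients vanish. Thus $\max_i|z_i|$ does not increase. By the Poincaré inequality, $|z(t)|^2\le e^{-c_-\beta t/N^2}|z(0)|^2$, so $|z(t)|\le(N\beta)^{-2}$ for $t\ge t_*$.

Now apply (2.3) to the gaps and the strains of $\bar{\mathbf x}$ to obtain (2). For (3), apply it to the deviations of $\bar x_i-a_\beta i$ from their average, which are centered and $\sqrt N$-Lipschitz. □

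REMARK 2.1. The fluctuation bound has the correct order when $\beta$ is at most a power of $N$. For small $c$ we have $\mu_0(|g-a|>3c\sqrt{\log N/\beta})\ge N^{-1/2}$. So, for $N$ particles, the stationary probability of a fluctuation below $3c\sqrt{\log N/\beta}$ is at most $e^{-\sqrt N/2}$. By Lemma 2.1 and the coupling above, w.h.p. the fluctuation exceeds $c\sqrt{\log N/\beta}$ throughout $[t_*,N^4]$. For $\beta=N^\alpha$, a relaxed chain therefore has fluctuation $N^{-\tilde\nu}$ if and only if $\alpha>2\tilde\nu$.

**3. Coagulation at logarithmic inverse temperature.** We now take a left chain of $j=N_1$ particles and a right chain of $N_2=N-j$ particles, with $N_\ell/N\to\rho_\ell>0$.

CONDITION A. (i) Both initial chains have fluctuation at most $\delta_0$.

(ii) The sum $S_0$ of the strains at the two facing ends is at most $\delta_0$.

(iii) The distance $d=g_j(0)$ lies in $[b,N]$.

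ASSUMPTION II. $U'\ge0$ on $[a,\infty)$, and $2U(b_2)>U(a)$.

This is part of Assumption II of [7]. The two conditions imposed there on the compressed side of the well are not needed. We choose the number $r$ of Section 2 so that

$$\Delta:=2U(r)-U(a)>0.$$

THEOREM 3.1. *Under Assumptions I and II there are $\delta_0,K,C>0$, depending only on $U$, with the following property. Suppose that $\beta\ge K\log N$ and that Condition A holds. Put $t_N=Nd^2+N^2(S_0^2+\delta_N^2)$. Then, for every $\Theta>0$,*

$$\liminf_{N\to\infty}P\Big(\max_{1\le k<N}|g_k(t)-a|\le C\delta_N\ \text{ for all }t\in[\Theta t_N,N^4]\Big)\ge1-C'\Theta^{-1/2},$$

*where $C'$ depends only on $U,\rho_1,\rho_2$.*

For the data of [7], namely $d=b$, fluctuation $N^{-\mu}$ with $\mu>1/2$, and $\beta=N^\alpha$, we have $S_0\le C(N^{1/2-\mu}+N^{1/2-\alpha})$. So Condition A holds for $\alpha>1/2$, and

$$N^{-3}t_N\le C\big(\varepsilon^2+\varepsilon^{2\mu}+\varepsilon^{2\alpha}+\varepsilon^{1+\alpha}\log N\big)=o(\varepsilon).$$

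This gives the comparison made in the Introduction. For all $\beta\ge K\log N$, conditions (i) and (ii) hold for lattices of spacing $a_\beta$, and w.h.p. for relaxed chains.

The difficulty is that closing bond $j$ releases energy, which might break another bond. The total energy cannot be used to exclude this, because its thermal part is of order $N/\beta$. We first control the two bonds next to $j$ by comparison with a stationary process. The maximum principle then controls all the others.

Choose $\hat U\in C^2(\mathbb R)$ equal to $U$ on $[r,N^5]$ and such that

$$\hat U\ge U(r)-\Delta/8,\qquad \hat U\ge\operatorname{dist}(\cdot,[r,N^5])-C,\qquad|\hat U''|\le c_*,$$

where $c_*\ge c_+$ does not depend on $N$. The *auxiliary process* is (2.1) with $V_j=\hat U$ and $V_k=\tilde U$ for $k\ne j$. Put $\theta_i=(j+1-i)^{-2}$ for $i\le j$ and $\theta_i=(i-j)^{-2}$ for $i>j$, and let $\|z\|^2=\sum_i\theta_iz_i^2$.

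LEMMA 3.2. *For the auxiliary process, for $k=j\pm1$, and for all $\mathbf x,\mathbf x',\lambda,T$,*

$$P_{\mathbf x}\Big(\sup_{t\le T}g_k\ge\lambda+3\|\mathbf x-\mathbf x'\|\Big)^2\le e^{4c_*\beta\|\mathbf x-\mathbf x'\|^2}\,P_{\mathbf x'}\Big(\sup_{t\le T}g_k\ge\lambda\Big).$$

PROOF. Run a second copy from $\mathbf x'$ with the same noise and the additional drift $-2c_*\beta\theta_iz_i$, where $z=\mathbf x'(t)-\mathbf x(t)$. As in (2.4),

$$\frac d{dt}\|z\|^2=-\beta\sum_kc_k(z_{k+1}-z_k)(\theta_{k+1}z_{k+1}-\theta_kz_k)-4c_*\beta\sum_i\theta_i^2z_i^2,$$

where $|c_k|\le c_*$, and $c_k\ge0$ for $k\ne j$. For $k\neq j$ we have $(\sqrt{\theta_{k+1}}-\sqrt{\theta_k})^2=\theta_k\theta_{k+1}$, and hence

$$(z_{k+1}-z_k)(\theta_{k+1}z_{k+1}-\theta_kz_k)=\big(\sqrt{\theta_{k+1}}z_{k+1}-\sqrt{\theta_k}z_k\big)^2-\theta_k\theta_{k+1}z_kz_{k+1}.$$

The term $k=j$ contributes at most $2c_*\beta(z_j^2+z_{j+1}^2)$. It follows that

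$$\frac d{dt}\|z\|^2\le-c_*\beta\sum_i\theta_i^2z_i^2 .$$

So $\|z\|$ does not increase, and the $k$th gaps of the two copies differ by at most $3\|z(0)\|$. Moreover, the time integral of the squared additional drift is at most $\Gamma=4c_*\beta\|z(0)\|^2$.

Let $Q$ be the Girsanov measure that removes this drift. Then $E_P[dP/dQ]\le e^\Gamma$, so the Schwarz inequality gives $P(E)^2\le e^\Gamma Q(E)$ for every event $E$. □

LEMMA 3.3. *For small $\delta_0$ and large $K$, the auxiliary process started under Condition A satisfies w.h.p. $g_{j\pm1}(t)<r+\kappa$ for all $t\le N^4$.*

PROOF. Choose a random $\mathbf x'$ with $x'_j=x_j(0)$ and independent gaps. Let $g'_j$ be uniform on $[d,d+\delta_0]$, and let the other gaps have law $\mu_0$. Condition on the event that the two facing strains have sum at most $\delta_0$. For large $K$ this event has probability at least $1/2$. On it, $\|\mathbf x'-\mathbf x(0)\|\le4\delta_0$.

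The conditioned gaps have density, with respect to the invariant measure, at most

$$2\delta_0^{-1}\int e^{-\beta\hat U}dg\le CN^5e^{-\beta(U(r)-\Delta/8)}.$$

Also $\mu_0(g>r)\le Ce^{-\beta(U(r)-U(a))}$. By Lemma 2.1, for $k=j\pm1$,

$$E\,P_{\mathbf x'}\Big(\sup_{t\le N^4}g_k\ge r+\kappa/2\Big)\le CN^9e^{-7\beta\Delta/8}.$$

Take $\delta_0$ with $12\delta_0\le\kappa/2$ and $64c_*\delta_0^2\le\Delta/8$. Averaging Lemma 3.2 over $\mathbf x'$ shows that the square of the probability of failure is at most $CN^9e^{-3\beta\Delta/4}$. This tends to zero for large $K$. □

Let $\mathbf x^0$ consist of two noninteracting convex chains with the same initial data and noise as $\mathbf x$, and let $g^0$ denote its gaps. Let $\tau$ be the first time at which $g_j\le r$.

PROPOSITION 3.4. *For $\Theta\ge1$, with probability at least $1-C'\Theta^{-1/2}-o(1)$, the solution of (1.1) satisfies $\tau\le\Theta t_N$, all gaps of $\mathbf x(\tau)$ lie in $J_0$, and*

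$$\max_i|x_i(t)-x_i^0(t)|\le g_j^0(t)-g_j(t),\qquad t\le\tau.\tag{3.1}$$

PROOF. *Step* 1. Consider the auxiliary process until time $N^4$ or until $g_j$ leaves $(r,N^5)$, whichever comes first. During this time $p_j\ge0$. Lemma 2.2, applied to each chain, gives $g_k\ge a-2\kappa$ for $k\ne j$. Apply it again to the bonds beyond $j\pm1$, whose boundary forces are controlled by Lemma 3.3. This gives $g_k\le r+2\kappa$ for $k\ne j$. So w.h.p. the auxiliary process solves (1.1) during this time.

*Step* 2. On each chain, $z=\mathbf x-\mathbf x^0$ solves (2.4), with the additional source $\beta p_j/2$ at $j$ and $-\beta p_j/2$ at $j+1$. Hence $z\ge0$ on the left chain and $z\le0$ on the right one. Comparison in (2.2) gives $g_k\ge g^0_k$ for $k\ne j$, so $z$ is nondecreasing on each chain. Therefore $\max_i|z_i|\le z_j-z_{j+1}$, which is (3.1). In particular $g_j\le g_j^0$.

*Step* 3. Put $\alpha_k=k/N_1$ for $k<j$ and $\alpha_k=(N-k)/N_2$ for $k>j$. The distance between the two centers of mass is $g_j+\sum_{k\ne j}\alpha_kg_k$. Hence

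$$g_j^0(t)=d+\sum_{k\ne j}\alpha_k\{g_k(0)-g^0_k(t)\}+(N_1^{-1}+N_2^{-1})^{1/2}B(t)$$

for a standard Brownian motion $B$. In particular, w.h.p. $g_j^0\le N^2$ until time $N^4$, so $g_j$ does not reach $N^5$.

By the Schwarz inequality, $|\sum\alpha_k(g_k-a_\beta)|$ is at most $\sqrt N$ times the sum of the facing strains. Theorem 2.3(2) therefore gives, w.h.p.,

$$g_j^0(t)\le C\sqrt{t_N/N}+(N_1^{-1}+N_2^{-1})^{1/2}B(t),\qquad t_*\le t\le N^4 .$$

Since $t_*\le Ct_N$, the reflection principle shows that the right side vanishes somewhere in $[t_*,\Theta t_N]$ with probability at least $1-C'\Theta^{-1/2}$. The time $\tau$ must come earlier. □

PROOF OF THEOREM 3.1. We may assume that $\Theta$ is large, so that $t_*\le\Theta t_N/2$. Use Proposition 3.4 with $\Theta/2$. Then apply the strong Markov property at $\tau$ and Theorem 2.3(2). □

COROLLARY 3.5. *Suppose that Assumptions I and II hold and that $\beta\ge K\log N$. Let $\mathbf x(0)$ consist of $n$ chains, with $(\rho_\ell+o(1))N$ particles and internal gaps in $J_0$. Assume that $x_i(0)-ai=N\xi_\ell(0)+o(N)$ uniformly on the $\ell$th chain, where $\xi_1(0)<\dots<\xi_n(0)$. Then (1.2) holds.*

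PROOF. We use induction on $n$. Until two chains come within distance $b$, they evolve independently. By Theorem 2.3(3), each stays within $o(N)$ of a rigid rod, and its center of mass is a Brownian motion. This settles $n=1$.

For $n>1$, the first contact time divided by $N^3$ converges to the first meeting time of the $\xi_\ell$. That time is positive and almost surely involves only one pair. By Theorem 2.3(2), w.h.p. this pair satisfies Condition A at contact, with $d=b$.

By Proposition 3.4, after a further time that is $O(N^2)$ in probability, the pair is one chain with gaps in $J_0$. During this time no particle moves by more than $o(N)$, by (3.1) and Theorem 2.3(3). In particular the other chains remain out of range. We restart with $n-1$ chains. □

**4. The critical temperature.** At higher temperature we can no longer keep all gaps in the convex region. Particles may also pile up if the potential is soft near the origin. That is a different instability, and we exclude it by a repulsive core. Assumption II is not used in this section.

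ASSUMPTION III. $U\le0$ on $[a,b]$, and there is $r_0\in(b/2,a)$ with $U(r_0)>nu$ and $U'(r_0)<0$.

CONDITION B. Let $0=j_0<\dots<j_n=N$ with $(j_\ell-j_{\ell-1})/N\to\rho_\ell>0$. At time zero, $x_1=0$ and the gaps are independent. For $0<\ell<n$, the gap $g_{j_\ell}$ is uniform on $[d_\ell,d_\ell+1]$, where $d_\ell\ge b$ and $d_\ell/N$ has a finite limit. Every other gap has density $Z^{-1}e^{-\beta U}$ on $[r_0,b]$.

The corresponding limiting data are $\xi_1(0)=0$ and $\xi_{\ell+1}(0)-\xi_\ell(0)=\lim d_\ell/N$.

THEOREM 4.1. *Suppose that Assumptions I and III and Condition B hold, and that $\beta=O(\log N)$.*

(1) *If $\Lambda_N\to0$, then (1.2) holds.*

(2) *If $n=1$ and $\Lambda_N\to\Lambda\in(0,\infty)$, then for each $t>0$ there is $\eta>0$ such that*

$$\liminf_{N\to\infty}P\big(g_k(N^3t)\ge\eta N\text{ for some }k\in[\eta N,(1-\eta)N]\big)\ge\eta.$$

*In particular, (1.2) fails.*

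The proof uses only the values of $U$ on $[r_0,\infty)$. So potentials that blow up at a point of $(b/2,a)$ are covered for every $n$.

The plan is to bound the time spent with a small crack or a very short fragment. Outside those times, a regularized partial sum of the positions has no drift. The limiting profile is then a martingale, and this forces coalescence. Throughout, $\Lambda_N$ is bounded and $T$ is fixed.

4.1. *Reference measure.* Extend $U|_{[r_0,\infty)}$ to $V\in C^3(\mathbb R)$ with bounded $V'$ and $V''$, and with $V'\le-c$ on $(-\infty,r_0]$. Let $P$ be the law of (2.1) with all $V_k=V$. This process agrees with (1.1) until a gap reaches $r_0$. By Laplace's method,

$$Z\asymp\beta^{-1/2}e^{\beta u}=N^2/\Lambda_N.$$

To obtain a finite invariant measure we add a weak pressure. For $0\le k\le N$, put $\pi_k=N^{-7/4}\{k\wedge(N-k)\}^{3/4}$. Then

$$\pi_k\le\frac1N,\quad|\pi_k-\pi_{k-1}|\le N^{-7/4},\quad\sum_{k=1}^N(\pi_k-\pi_{k-1})^2\le\frac C{N^3},\quad\sum_{k=1}^{N-1}\frac1{\pi_k}\le CN^2.\tag{4.1}$$

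Let $\tilde P$ be the law of (2.1) with $V_k(g)=V(g)+\pi_kg/\beta$ and the same initial distribution. By (4.1) and Girsanov's theorem, events determined by time $TN^3$ satisfy

$$P(E)^2\le C\tilde P(E),\qquad\tilde P(E)^2\le CP(E).\tag{4.2}$$

The invariant measure for $\tilde P$ is $\mu=\bigotimes_k\mu_k$, where

$$\mu_k(dg)=Z_k^{-1}e^{-\beta V(g)-\pi_kg}dg,\qquad e^{-b\pi_k}Z\le Z_k\le Z+C/\pi_k .$$

Let $f_t$ be the density of the gaps at time $t$ under $\tilde P$, relative to $\mu$. By (4.1), the factors of $f_0$ for the bonds inside the chains have a bounded product. Each remaining factor is at most $CZ$. Thus

$$f_0\le Ce^{(n-1)\beta u}\le N^C.\tag{4.3}$$

The entropy production inequality now gives

$$\int_0^\infty\!\!\int|\nabla\sqrt{f_t}|^2\,d\mu\,dt\le\frac12\int f_0\log f_0\,d\mu\le C\log N.\tag{4.4}$$

Call a bond *open* if $g_k>b$, and *closed* otherwise. Define

$$\omega(g)=e^{\beta(V(g)\wedge0)},\qquad W=\sum_{k=1}^{N-1}\omega(g_k).$$

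The number of open bonds is at most $W$. Write $(g_k\vee r_0)\wedge b=a_k+e_k$, where $a_k$ is the mean under $\mu_k$. Then $a_k\to a$ uniformly in $k$. Let $\mathcal G$ be the set of configurations such that:

(a) $r_0<g_k\le\pi_k^{-1}\log^2N$ for all $k$;

(b) $|\sum_{k\in I}e_k|\le|I|^{1/2}\log N$ for every interval $I$ of bonds;

(c) $W\le\log^2N$.

LEMMA 4.2. *Under both $P$ and $\tilde P$, w.h.p. the configuration stays in $\mathcal G$ until time $TN^3$.*

PROOF. By (4.2) it suffices to consider $\tilde P$. Halve the upper bounds in (a), (b) and (c). Each then fails with $\mu$-probability at most $Ce^{-c\log^2N}$. For (a) this is the exponential tail of $\mu_k$, and for (b) it is Hoeffding's inequality. For (c), note that $0\le\omega\le1$ and $\mu(W)\le\sum_kC/(Z\pi_k)\le C$, so $\mu(e^W)\le C$. All the functions involved have Lipschitz constants polynomial in $N$. Hence Lemma 2.1 and (4.3) give these three bounds at all times.

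For the lower bound in (a), use $\mu_k(g<r_0+1/\beta)\le CZ^{-1}e^{-\beta U(r_0)}$, and apply Lemma 2.1 with $\eta=1/\beta$. The probability that some gap reaches $r_0$ is at most

$$Ce^{(n-1)\beta u}N^4\beta^2Z^{-1}e^{-\beta U(r_0)}\le C\Lambda_N^2\beta^{3/2}e^{-\beta(U(r_0)-nu)}\to0.\qquad\square$$

Put $y_i=x_i-\sum_{k<i}a_k$, so that $y_i=x_i-ai+o(N)$. On $\mathcal G$ we have $y_{k+1}-y_k=e_k+(g_k-b)_+$. Therefore

$$\max_i|y_i-\hat y_i|\le\sqrt N\log N,\tag{4.5}$$

where $\hat y$ is the nondecreasing sequence with $\hat y_1=y_1$ and increments $(g_k-b)_+$.

4.2. *Small cracks and short fragments.* We use the convention $g_0=g_N=\infty$, and put $O_{k'}=\{g_{k'}>b,\ W\le\log^2N\}$.

LEMMA 4.3. *Let $1\le k<N$ and $0\le k'\le N$, with $k'\ne k$. If $A\ge b$ and $A|\pi_k-\pi_{k'}|\le1$, then every $h\in H^1(\mu)$ satisfies*

$$\int_{O_{k'}\cap\{b<g_k\le A\}}h^2d\mu\le\frac{CA\Lambda_N}{N^2}\int_{O_{k'}}h^2d\mu+CA^2|k-k'|\int_{O_{k'}}\omega(g_k)|\nabla h|^2d\mu .$$

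PROOF. Translate the particles between bonds $k$ and $k'$. This changes only $g_k$ and $g_{k'}$, by opposite amounts. Parametrize each resulting line by $s=g_k$.

If a line meets the set on the left, it does so in an interval with endpoints $b$ and $A_*\le A$. The whole segment $a\le s<A_*$ then lies in $O_{k'}$, because decreasing $s$ keeps bond $k'$ open and $\omega\le1$. On this segment the density of $\mu$ is proportional to $e^{-\beta V(s)}$, up to a bounded factor.

With $I=[a,a+\beta^{-1/2}]$, the Schwarz inequality gives

$$\int_b^{A_*}h^2ds\le2A\sqrt\beta\int_Ih^2ds+2A^2\int_a^{A_*}(\partial_sh)^2ds .$$

On $I$ we have $1\le Ce^{-\beta u}e^{-\beta V}$. On $[a,\infty)$ we have $1=\omega e^{-\beta V}$, by Assumption III. Finally, $(\partial_sh)^2\le|k-k'||\nabla h|^2$. Integrating over the lines proves the lemma. □

Set $L=N/\log^4N$, and let $\nu=\#\{k:b<g_k\le7L\}$. Let $\mathcal B$ be the set of configurations for which there are $k,k'$ with

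$$b<g_k\le N^{5/4},\qquad g_{k'}>b,\qquad0<|k-k'|\le4\log^{10}N.$$

LEMMA 4.4. *We have*

$$\tilde E\int_0^{TN^3}\nu1_{\mathcal G}\,dt\le CLN^2\Big(\Lambda_N+\frac1{\log N}\Big),\qquad\tilde E\int_0^{TN^3}1_{\mathcal B\cap\mathcal G}\,dt\le N^{5/2}(\log N)^C.$$

PROOF. Apply Lemma 4.3 to $h=\sqrt{f_t}$, integrate in time, and use (4.4).

For the first bound, take $k'=N$ and $A=7L$, and sum over $k$. Since $\sum_k\omega(g_k)\le\log^2N$ on $O_N$, the result is at most $CL\Lambda_NN^2+CL^2N\log^3N$.

For the second, take $A=N^{5/4}$, which is allowed by (4.1), and sum over the pairs $(k,k')$. A configuration belongs to $O_{k'}$ for at most $\log^2N+2$ values of $k'$. So the result is at most $(N^{9/4}+N^{5/2})(\log N)^C$. □

4.3. *Approximate martingales.* Let $\Pi$ be the Euclidean projection of $\mathbb R^N$ onto the cone of nondecreasing sequences. The entries of $\Pi v$ are the slopes of the greatest convex minorant of the partial sums of $v$ ([16], Chapter 1). Writing $\operatorname{Av}$ for an average, this gives

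$$\gamma_k(v):=(\Pi v)_{k+1}-(\Pi v)_k=\Big[\min_{i'>k}\operatorname{Av}(v_{k+1},\dots,v_{i'})-\max_{i\le k}\operatorname{Av}(v_i,\dots,v_k)\Big]_+.\tag{4.6}$$

Call $k$ a *cut* of $v$ if $\gamma_k(v)>0$. We use the following standard consequences.

* $\Pi v$ is obtained by averaging $v$ over the blocks between consecutive cuts. Between any two cuts, it is the projection of the restriction of $v$.
* $\Pi$ is a contraction in the maximum norm.
* Subtracting a nondecreasing sequence from $v$ does not increase any $\gamma_k$.
* The function $\Psi(v)=\frac12|\Pi v|^2$ is $C^{1,1}$, with gradient $\Pi v$. Almost everywhere, its Laplacian is one plus the number of cuts.

Let $\mathbf 1_{>m}$ be the indicator vector of $\{i>m\}$, and put $Y^N_m(t)=\int_{m/N}^1X^N_t(s)\,ds$.

PROPOSITION 4.5. *Suppose that $\Lambda_N\to0$ and $m/N\to s\in(0,1)$. There is a vector field $q=q(\mathbf x)$ with $|q|^2\le N$ such that, uniformly on $[0,T]$ in $P$-probability,*

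$$Y^N_m(t)-Y^N_m(0)-M^N_m(t)\to0,\qquad M^N_m(t):=N^{-2}\int_0^{N^3t}q\cdot dw.$$

*On $\mathcal G$, we have $|q-\mathbf 1_{>m}|^2\le|k-m|$ whenever $g_k>7L$.*

PROOF. *Step* 1. For $0\le\lambda\le1$, define

$$v_i^\lambda=y_i-\frac{Li}N-\lambda L1_{\{i>m\}},\qquad G=\frac{\Psi(v^0)-\Psi(v^1)}L=\int_0^1\Pi v^\lambda\cdot\mathbf 1_{>m}\,d\lambda .$$

Let $\Pi_\lambda$ be the orthogonal projection that averages over the blocks of $v^\lambda$. Then

$$q:=\nabla G=\frac{\Pi v^0-\Pi v^1}L=\int_0^1\Pi_\lambda\mathbf 1_{>m}\,d\lambda,$$

so $|q|^2\le N$. On $\mathcal G$, (4.5) gives $\max_i|v_i^\lambda-\hat y_i|\le3L$. Since $\Pi\hat y=\hat y$, it follows that

$$\Big|G-\sum_{i>m}y_i\Big|\le4NL=o(N^2).\tag{4.7}$$

By (4.6), a bond with $g_k>7L$ is a cut of every $v^\lambda$. For such a bond $\Pi_\lambda\mathbf 1_{>k}=\mathbf 1_{>k}$, and hence $|q-\mathbf 1_{>m}|\le|\mathbf 1_{>k}-\mathbf 1_{>m}|$. This proves the last assertion.

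*Step* 2. The process has an absolutely continuous law at positive times. So Itô's formula applies to the $C^{1,1}$ function $G$, by mollification. Under $P$ the drift of $G$ is

$$D=\frac1{2L}\sum_k\Big[1_{\{\gamma_k(v^0)>0\}}-1_{\{\gamma_k(v^1)>0\}}-\beta\{\gamma_k(v^0)-\gamma_k(v^1)\}V'(g_k)\Big].\tag{4.8}$$

We claim that, on $\mathcal G$,

$$L|D|\le\nu+(\log N)^C1_{\mathcal B}.\tag{4.9}$$

Only cuts of $v^0$ contribute to (4.8). At an open bond $V'(g_k)=0$, and by Step 1 the two indicators agree unless $g_k\le7L$. The open bonds therefore contribute at most $\nu$ to $L|D|$.

Suppose next that a closed bond $k$ is a cut of $v^0$. Consider the maximal run of closed bonds containing $k$, and let it have $M$ particles. Average over its particles to the right of $k$ and over those to the left. By (b), the two averages of $y$ differ by at most $\sqrt M\log N$. The two averages of $Li/N$ differ by $LM/(2N)$. So (4.6) forces $M\le4\log^{10}N$.

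By (c), there are thus at most $(\log N)^C$ closed cuts. Each contributes at most $C\beta$ to $L|D|$, because $0\le\gamma_k(v^1)\le\gamma_k(v^0)\le b$.

It remains to show that closed cuts contribute nothing outside $\mathcal B$. There, each side of such a short run is either an end of the system or a gap larger than $N^{5/4}$. By (a), the run lies within $o(N)$ indices of an end of the system. Hence $v^0-v^1$ is constant on it. The bonds bounding the run are cuts of both vectors, so $\gamma_k(v^0)=\gamma_k(v^1)$ inside it. This proves (4.9).

*Step* 3. By (4.9) and Lemma 4.4,

$$N^{-2}\,\tilde E\int_0^{TN^3}|D|1_{\mathcal G}\,dt\le C\Big(\Lambda_N+\frac1{\log N}\Big)+N^{-1/2}(\log N)^C\to0 .$$

By (4.2), the normalized integral also tends to zero in $P$-probability. Lemma 4.2 and (4.7) complete the proof. □

PROOF OF THEOREM 4.1(1). Use Proposition 4.5 for the indices $j_\ell$ and for the midpoints of the blocks $(j_{\ell-1},j_\ell]$. For $m=0$ and $m=N$ its conclusion holds exactly, with $q=\mathbf 1_{>m}$. Put $B^N_m(t)=N^{-2}\sum_{i>m}w_i(N^3t)$.

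The brackets of $M^N_m$ and $B^N_m$ grow at rate at most one. So this finite family is tight, and every limit point is a continuous vector martingale. Pass to a convergent subsequence.

*Step* 1. By (4.5) and Lemma 4.2, w.h.p. the profile is uniformly within $o(1)$ of a nondecreasing function at all times. Take its mean over the right half of a block, and subtract its mean over the left half. This difference is a linear combination of the $Y^N_m$. Its limit is a nonnegative martingale starting from zero, so it vanishes.

For a nondecreasing function, this difference controls the $L^1$ distance to its mean on the block. Therefore

$$\sup_{t\le T}\Big\|X^N_t-\sum_\ell\xi_\ell^N(t)1_{I_\ell}\Big\|_{L^1}\to0\tag{4.10}$$

in probability, where $\xi^N_\ell$ is the mean of the profile over the $\ell$th block. The limits $\xi_\ell$ are ordered martingales with the required initial values. Since $\xi_{\ell+1}-\xi_\ell$ is a nonnegative martingale, two coordinates stay equal once they meet.

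*Step* 2. Fix $t_1<t_2\le T$ and $\zeta,\eta>0$. Consider the event that $\xi^N_{\ell+1}-\xi^N_\ell>\zeta$ throughout $[t_1,t_2]$. By (4.10) and (4.5), on this event, apart from a set of vanishing probability,

$$\sum_{|k-j_\ell|\le\eta N}(g_k-b)_+\ge\zeta N/2$$

at all these times. At most $\log^2N$ bonds are open, so one of these gaps exceeds $7L$. By Proposition 4.5, the bracket of $M^N_{j_\ell}-B^N_{j_\ell}$ increases by at most $\eta T$ on $[t_1,t_2]$.

Let $B_\ell$ be the limit of $B^N_{j_\ell}$. Let $N\to\infty$ and then $\eta\to0$, for rational $t_1,t_2,\zeta$. We find that $\sum_{\ell'>\ell}\rho_{\ell'}\xi_{\ell'}-B_\ell$ is constant on every time interval on which $\xi_\ell<\xi_{\ell+1}$. For $\ell=0$ and $\ell=n$ it is constant at all times.

Consequently, while $\xi_{\ell+1}=\dots=\xi_{\ell'}$ form a maximal group, their common value has the increments of

$$\frac{B_\ell-B_{\ell'}}{\rho_{\ell+1}+\dots+\rho_{\ell'}}.$$

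The processes $B_{\ell-1}-B_\ell$ are independent Brownian motions with variance rates $\rho_\ell$. This identifies the limit as the coalescing system, and (4.10) gives (1.2). □

PROOF OF THEOREM 4.1(2). *Step* 1. Suppose that the assertion is false. Then, along a subsequence, there are $\eta_N\to0$ such that the set

$$E_N=\{g_k\ge\eta_NN\text{ for some }k\in[\eta_NN,(1-\eta_N)N]\}$$

has vanishing probability at time $N^3t$.

Let $\mathcal C=[r_0,b]^{N-1}$. By (4.1) and (4.3), $\mu(\mathcal C)\ge c$, and the initial law and $\mu(\cdot\,|\,\mathcal C)$ have bounded densities with respect to each other. By Lemma 4.2 and (4.2), $E_N$ also has vanishing probability for the process with pressure started from $\mu(\cdot\,|\,\mathcal C)$. That process has bounded density at all times. Summing over the bonds gives

$$\mu(\mathcal C^c\setminus E_N)\le o(1)+C\eta_N+C\eta_N^{1/4}\to0 .$$

The three terms account for gaps below $r_0$, open gaps below $\eta_NN$, and open bonds within $\eta_NN$ of an end. So the process lies in $\mathcal C$ at time $N^3t$ with probability tending to one.

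Let $\phi$ be the image of $1_{\mathcal C}$ under its semigroup at time $N^3t$. We have shown that $\int1_{\mathcal C}(1_{\mathcal C}-\phi)\,d\mu\to0$. Both $(1-e^{-s})^2$ and $se^{-2s}$ are at most $1-e^{-s}$ for $s\ge0$. The spectral theorem therefore gives

$$\int(\phi-1_{\mathcal C})^2d\mu+N^3\int|\nabla\phi|^2d\mu\to0.\tag{4.11}$$

*Step* 2. Let $A_k$ be the event that all gaps other than $g_k$ lie in $[r_0,b]$ and that $\sum_{k'\ne k}\omega(g_{k'})\le1$. Given the first requirement, this sum has mean at most $CN/Z\to0$. Thus $\mu(A_k)\ge c$. With $I=[a,a+\beta^{-1/2}]$ we also have $\mu_k(I)\ge c$. By (4.11), uniformly in $k$,

$$\int_{A_k\cap\{g_k\in I\}}\phi^2d\mu\ge c .$$

Now vary only $s=g_k$. The Schwarz inequality gives

$$\int_I\phi^2ds\le C\beta^{-1/2}\Big\{N^{-1}\int_b^N\phi^2ds+N\int_a^N(\partial_s\phi)^2ds\Big\},$$

and $(\partial_s\phi)^2\le N|\nabla\phi|^2$. On $[a,N]$ the density of $\mu_k$ is comparable to $Z_k^{-1}e^{-\beta V}$. Inserting these weights, we obtain

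$$c\le\frac{CN^2}{\Lambda_N}\Big\{N^{-1}\int_{A_k\cap\{g_k>b\}}\phi^2d\mu+N^2\int_{A_k}\omega(g_k)|\nabla\phi|^2d\mu\Big\}.$$

The sets $A_k\cap\{g_k>b\}$ are disjoint subsets of $\mathcal C^c$, and $\sum_k1_{A_k}\omega(g_k)\le2$. Summing over $k$ yields

$$c\Lambda_N\le\int_{\mathcal C^c}\phi^2d\mu+N^3\int|\nabla\phi|^2d\mu .$$

Since $\Lambda>0$, this contradicts (4.11).

Finally, by (4.5), a gap of length $\eta N$ at an index in $[\eta N,(1-\eta)N]$ keeps the profile at $L^1$ distance at least $c\eta^2$ from the constants. Hence (1.2) fails. □
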